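\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{xpar}[subsubsection]{}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\dB}{\mathbb{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sM}{\mathscr{M}}
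\newcommand{\sX}{\mathscr{X}}
\newcommand{\Zmot}{Z_{\mathrm{mot},0}(f;s)}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Around $B_1$-facets and their fake poles]
{Around $B_1$-facets and their fake poles:\\ a short proof of Quek's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quek proved that $B_1$-facets with consistent base directions can be
disregarded when one lists candidate poles for the local motivic zeta function
of a non-degenerate polynomial. He deduced this from a stack-theoretic embedded
desingularization in which those facets do not appear. We give short proofs of
both results, in any number of variables. The convex geometry comes down to
following one line segment out of the Newton polyhedron. The zeta function is
then computed from its definition by Hensel's lemma, with no desingularization
and no change of variables formula.
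\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk\subset\CC$ and a non-zero polynomial
$f=\sum_a c_ax^a\in\kk[x_1,\dots,x_n]$ vanishing at the origin. Its Newton
polyhedron is
\[
  \Gamma:=\operatorname{conv}\{a: c_a\neq0\}+\RR^n_{\ge0},
\]
and each face $F$ of $\Gamma$ determines a polynomial
$f_F:=\sum_{a\in F}c_ax^a$. We always assume that $f$ is
\textsf{non-degenerate}: if $F$ is compact, then $f_F$ and $df_F$ have no common
zero in $\Gm^n$.

Each facet of $\Gamma$ outside the coordinate hyperplanes supplies a candidate
pole for the motivic zeta function of $f$ at the origin. To prove the monodromy
conjecture for $f$, one usually has to discard some of these candidates. This
paper gives an elementary proof of the criterion for doing so that was found by
Quek \cite{Q}.

\subsection{Results, earlier work, and method}

\begin{xpar}[Conventions]
For a facet $\tau$ of $\Gamma$, let $u_\tau\in\NN^n$ be its primitive inner
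normal, and let $N_\tau\in\NN$ be such that
\[
  \ell_\tau(a):=a\cdot u_\tau-N_\tau
\]
vanishes on $\tau$. The facet whose normal is the basis vector $e_i$ is called
$\tau_i$, and $H_i$ is the hyperplane $\{a_i=0\}$. Two facets are
\textsf{adjacent}, written $\tau\frown\tau'$, if they meet in a face of
codimension $2$. For a vector $u$ we put $|u|:=\sum u_i$, and $u>0$ means that
all its coordinates are positive.

Let $\sM_\kk:=K_0(\mathrm{Var}_\kk)[\LL^{-1}]$, where $\LL=[\Aff^1]$, and write
$T$ for $\LL^{-s}$. The na\"ive motivic zeta function $\Zmot\in\sM_\kk[[T]]$ is
recalled in \ref{X:arcs}. A finite set $\Theta\subset\QQ$ is a \textsf{set of
candidate poles} for it if it lies in the $\sM_\kk[T]$-algebra generated by the
series $(1-\LL^{-\nu}T^N)^{-1}$ with $N>0$ and $-\nu/N\in\Theta$.
\end{xpar}

\begin{definition}[cf.\ {\cite[\S1.1]{Q}}]
A facet $\tau$ is a \textsf{$B_1$-facet} with \textsf{apex} $v$ and \textsf{base
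direction} $b$ if $u_{\tau,b}>0$, some vertex of $\tau$ lies in $H_b$, exactly
one vertex $v$ of $\tau$ lies outside $H_b$, and $v_b=1$. (The condition
$u_{\tau,b}>0$ says that $\tau$ is compact in the $b$th coordinate.) A set $\dB$
of $B_1$-facets has \textsf{consistent base directions} if its members can be
given base directions $b(\tau)$ that agree on adjacent members.
\end{definition}

From now on we fix such a set $\dB$ and such a choice of $b(\tau)$, and we let
$\cR$ be the set of all remaining facets of $\Gamma$. The two statements below
are Theorems A and B of \cite{Q}.

\begin{thmx}\label{T:A}
We have
\[
  \Zmot\in\sM_\kk[T]\left[\frac1{1-\LL^{-1}T}\right]
  \left[\frac1{1-\LL^{-|u_\tau|}T^{N_\tau}}:\tau\in\cR,\ N_\tau>0\right].
\]
In particular, $\{-1\}\cup\{-|u_\tau|/N_\tau:\tau\in\cR,\ N_\tau>0\}$ is a set
of candidate poles for $\Zmot$.
\end{thmx}

\begin{thmx}\label{T:B}
There are a smooth Deligne--Mumford stack $\sX$ and a morphism
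$\Pi\colon\sX\to\Aff^n$ such that the coarse space of $\sX$ is proper and
birational over $\Aff^n$, the divisor $\Pi^{-1}(V(f))$ has simple normal
crossings along $\Pi^{-1}(0)$, and its set of numerical data is
\[
  \{(1,1)\}\cup\{(N_\tau,|u_\tau|):\tau\in\cR,\ N_\tau>0\}.
\]
\end{thmx}

Here a component has \textsf{numerical datum} $(N,\nu)$ if its multiplicities in
$\Pi^{-1}(V(f))$ and in the relative canonical divisor $K_\Pi$ are $N$ and
$\nu-1$. We count only components that meet $\Pi^{-1}(0)$, except that $(1,1)$
is always listed for the proper transform. These conventions are implicit in
\cite{Q}, as one sees from $f=x_1(1-x_1)^2$ and $f=x_1^2$.

\begin{xpar}[Earlier work]
For $\dB=\varnothing$, Theorem~\ref{T:A} follows from the formulae of
\cite{G,BV,BN}. The cancellation of poles attached to $B_1$-facets was studied
for the topological zeta function by Lemahieu--Van Proeyen \cite{LVP} when $n=3$
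and by Esterov--Lemahieu--Takeuchi \cite{ELT} for general $n$. Bories--Veys
\cite{BV} treated the $p$-adic and na\"ive motivic zeta functions when $n=3$.
Larson--Payne--Stapledon \cite[Theorem 6.1.2]{LPS} remove candidate poles from
the finer, equivariant zeta function, under different hypotheses that include a
simpliciality condition.

The only earlier proof of Theorems~\ref{T:A} and~\ref{T:B} that we know is
Quek's. He enlarges $\Gamma$ to a polyhedron $\Gamma^\dag$ by forgetting the
inequalities indexed by $\dB$. In \cite[\S\S4.1--4.2]{Q} he describes the normal
fan of $\Gamma^\dag$, using an induction over the connected components of $\dB$,
several intermediate polyhedra, and an analysis of the dimensions of their
faces. This leads to Theorem~\ref{T:B}. He then obtains Theorem~\ref{T:A} by
adapting a formula for zeta functions on $\QQ$-Gorenstein varieties \cite{LMVV}.
\end{xpar}

\begin{xpar}[Method]
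We keep Quek's polyhedron $\Gamma^\dag$ and simplify both halves of the
argument.

First, we do not compare the faces of different polyhedra. We take one point
$w\in\Gamma^\dag\smallsetminus\Gamma$ and look at $\Gamma$ from there. Ordering
the facets as in the line shellings of Bruggesser--Mani \cite{BM} shows at once
that all facets visible from $w$ have the same apex (Lemma~\ref{L:shelling}).
One more paragraph gives Proposition~\ref{P:new}, which is the output of
\cite[\S\S4.1--4.2]{Q} that the theorems require.

Second, we prove Theorem~\ref{T:A} without Theorem~\ref{T:B}. As in
\cite{DH,G,BV}, we sort arcs by the orders of their coordinates and apply
Hensel's lemma. The difference is that in a base direction we prescribe only a
\emph{lower bound} for the order. The unwanted denominators then never arise,
and we get a closed formula \eqref{E:formula} with coefficients in $\sM_\kk$
itself. This step is related to the familiar device of adding the contribution
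of a $B_1$-face to that of its base, see \cite{ELT} and
\cite[Lemma 5.4.1]{LPS}.

Theorem~\ref{T:B} follows from Proposition~\ref{P:new} by the Jacobian
computation of \cite[\S4.3]{Q}, which we carry out in \S\ref{S:B}. No result of
\cite{Q} is assumed.
\end{xpar}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Polyhedral nuts and bolts}

\subsection{Faces of the Newton polyhedron}

\begin{xpar}\label{X:faces}
For $u\in\RR^n_{\ge0}$, let $\varphi(u)$ be the minimum of $a\cdot u$ on
$\Gamma$, let $F(u)$ be the face where it is attained, and put $f_u:=f_{F(u)}$.
We use the following textbook facts.
\begin{enumerate}
\item A face of codimension $2$ lies in exactly two facets. A facet $\tau$ is
cut out of its affine span by the inequalities $\ell_{\tau'}\ge0$ with
$\tau'\frown\tau$.
\item $F(u)$ is the sum of the convex hull of its vertices and the cone spanned
by $\{e_j:u_j=0\}$. Every vertex $v$ is a lattice point with $c_v\neq0$.
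\item If a set $S$ of facets has non-empty intersection, then $\bigcap S=F(u)$
for every $u=\sum_{\tau\in S}\lambda_\tau u_\tau$ with all $\lambda_\tau>0$.
\item The facets with $N_\tau=0$ are the non-empty sets $\Gamma\cap H_i$. For
these, $\tau=\tau_i$ and $\ell_\tau(a)=a_i$.
\end{enumerate}
\end{xpar}

\begin{lemma}\label{L:neighbour}
Let $\tau'$ be a $B_1$-facet with apex $v$ and base direction $b$. Then $\tau'$
is none of $\tau_1,\dots,\tau_n$, we have $\tau_b=\Gamma\cap H_b$, and every
facet $\tau\neq\tau_b$ adjacent to $\tau'$ contains $v$.
\end{lemma}

\begin{proof}
If $u_{\tau'}=e_i$, then $i=b$; but $a_b$ is not constant on $\tau'$. The second
claim is \ref{X:faces}(iv). Now let $\tau\frown\tau'$ with $v\notin\tau$. All
vertices of $\tau\cap\tau'$ lie in $H_b$, and $u_{\tau',b}>0$, so
$\tau\cap\tau'\subset\tau_b$ by \ref{X:faces}(ii) and (iii). Hence $\tau=\tau_b$
by \ref{X:faces}(i).
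\end{proof}

\subsection{The cut polyhedron and its fan}

\begin{xpar}\label{X:fan}
Following \cite[\S4.1]{Q}, put
\[
  \Gamma^\dag:=\{a\in\RR^n:\ell_\tau(a)\ge0\text{ for all }\tau\in\cR\}.
\]
Every $\tau_i$ belongs to $\cR$, so
$\Gamma\subset\Gamma^\dag\subset\RR^n_{\ge0}$. The normal fan of $\Gamma^\dag$
therefore has support $\RR^n_{\ge0}$, and its rays are spanned by the $u_\tau$
with $\tau\in\cR$. Choose a simplicial subdivision $\Delta$ with the same rays
\cite[Proposition 11.1.7]{CLS}. We identify each cone of $\Delta$ with the set
$S\subset\cR$ that indexes its rays. Since each cone lies in a normal cone of
$\Gamma^\dag$, for every $S\in\Delta$
\begin{equation}\label{E:tight}
  \text{there is $w\in\Gamma^\dag$ with $\ell_\tau(w)=0$ for all $\tau\in S$.}
\end{equation}

Let $\Delta_+$ consist of those $S\in\Delta$ with $\sum_{\tau\in S}u_\tau>0$.
The relative interiors of these cones partition $\RR^n_{>0}$. Borrowing Quek's
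terms, we call $S\in\Delta_+$ \textsf{old} if $\bigcap S\neq\varnothing$, and
\textsf{new} otherwise. If $S$ is old, $\bigcap S$ is a compact face of $\Gamma$
by \ref{X:faces}(ii) and (iii). Finally, put $S^+:=\{\tau\in S:N_\tau>0\}$.
\end{xpar}

\section{Preliminaries on arcs, and an example}

\subsection{The zeta function and Hensel's lemma}

\begin{xpar}\label{X:arcs}
An \textsf{arc} is a tuple $x\in K[[t]]^n$, for some field $K\supset\kk$. A
\textsf{cylinder} is a set $A$ of arcs defined by requiring $x\bmod t^r$ to lie
in a constructible set $A_r\subset\Aff^{nr}$. Its measure
$\mu(A):=[A_r]\LL^{-nr}\in\sM_\kk$ does not depend on $r$ and is finitely
additive. Put
\[
  Z(A):=\sum_{m\ge0}\mu\bigl(A\cap\{\ord_tf(x)=m\}\bigr)T^m .
\]
Then $\Zmot:=Z(\{x(0)=0\})$, cf.\ \cite{DL}. Other normalizations differ by a
power of $\LL$, which does not affect Theorem~\ref{T:A}.
\end{xpar}

\begin{lemma}\label{L:hensel}
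Let $u\in\ZZ^n_{>0}$, let $U\subset\Aff^n$ be open, and suppose that $df_u$ has
no zero on $V:=U\cap V(f_u)$. Let $A(u,U)$ be the cylinder of arcs
$t^uy:=(t^{u_1}y_1,\dots,t^{u_n}y_n)$, where $y$ is an arc with $y(0)\in U$.
Then
\[
  Z\bigl(A(u,U)\bigr)=\LL^{-n-|u|}\,T^{\varphi(u)}
  \left([U]-[V]\frac{1-T}{1-\LL^{-1}T}\right).
\]
\end{lemma}

\begin{proof}
Write $f(t^uy)=t^{\varphi(u)}g(t,y)$, so that $g(0,y)=f_u(y)$. Let $m_j$ be the
measure of the set of arcs $y=\sum_i y^{(i)}t^i$ with $y^{(0)}\in U$ and
$\ord_tg(t,y)\ge j$. Then $m_0=[U]\LL^{-n}$ and $m_1=[V]\LL^{-n}$. For $j\ge1$,
the coefficient of $t^j$ in $g(t,y)$ is $df_u(y^{(0)})\cdot y^{(j)}$ plus a
polynomial in $y^{(0)},\dots,y^{(j-1)}$. Over $V$, its vanishing confines
$y^{(j)}$ to an affine hyperplane, so $m_{j+1}=\LL^{-1}m_j$. Hence
\[
  \sum_{j\ge0}(m_j-m_{j+1})T^j=m_0-m_1\frac{1-T}{1-\LL^{-1}T}.
\]
Finally, $y\mapsto t^uy$ only shifts coefficients and inserts $|u|$ zeros, so it
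multiplies measures by $\LL^{-|u|}$.
\end{proof}

\subsection{A case study}

\begin{example}
Let $f=x_1^2+x_2^2x_3$. Two facets have $N_\tau>0$, with normals $(1,1,0)$ and
$(1,0,2)$ and candidate poles $-1$ and $-\frac32$. Let $\dB$ consist of the
second, which has apex $(0,2,1)$ and base direction $3$. Then
$\Gamma^\dag=\{a\in\RR^3_{\ge0}:a_1+a_2\ge2\}$. The only new cone is spanned by
$e_1$, $(1,1,0)$ and $e_3$, and is dual to the vertex $w=(0,2,0)$.

The function $\varphi$ is not linear on this cone, and subdividing the cone into
domains of linearity would bring back the ray through $(1,0,2)$. Instead, group
its interior lattice points into the sets $u+\NN e_1+\NN e_3$, where
$u=(j+1,j,1)$ and $j\ge1$. The corresponding arcs form the cylinder $A(u,U)$
with $U=\{y_2\neq0\}$. Since $f_u=y_2^2y_3$ has no critical point on $U$,
Lemma~\ref{L:hensel} applies. Summing over $j$, the cone contributes
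\[
  \frac{(\LL-1)^2\,\LL^{-6}T^3}{(1-\LL^{-1}T)(1-\LL^{-2}T^2)},
\]
in which $-\frac32$ does not appear.
\end{example}

\section{Proof of the main theorems}

\subsection{Looking at the Newton polyhedron from outside}

Call a facet $\tau$ of $\Gamma$ \textsf{visible} from a point $w$ if
$\ell_\tau(w)<0$.

\begin{lemma}\label{L:shelling}
For every $w\in\Gamma^\dag\smallsetminus\Gamma$ there are a vertex $v$ of
$\Gamma$ and an index $b$ such that:
\begin{enumerate}
\item every facet $\tau$ visible from $w$ lies in $\dB$, satisfies $b(\tau)=b$,
and has $v$ as the corresponding apex;
\item every facet $\tau\neq\tau_b$ with $\ell_\tau(w)\le0$ contains $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Visible facets exist because $w\notin\Gamma$, and they lie in $\dB$ because
$w\in\Gamma^\dag$. Choose one, $\tau^*$, put $b:=b(\tau^*)$, and let $v$ be the
corresponding apex. Travel along the segment from a point $p$ in the relative
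interior of $\tau^*$ to $w$. For each facet $\tau$ with $\ell_\tau(w)\le0$, the
segment meets $\{\ell_\tau=0\}$ in a single point $q_\tau$, and $q_\tau=p$ only
for $\tau=\tau^*$. We prove (i) and (ii) for these facets by induction, in the
order in which the points $q_\tau$ are reached. Both hold for $\tau^*$.

Let $\tau\neq\tau^*$. The point $q_\tau$ lies in the affine span of $\tau$, but
not in $\tau$, since $\ell_{\tau^*}(q_\tau)<0$. By \ref{X:faces}(i), some
$\tau'\frown\tau$ has $\ell_{\tau'}(q_\tau)<0$. As $\ell_{\tau'}(p)\ge0$, the
facet $\tau'$ is visible and $q_{\tau'}$ comes strictly before $q_\tau$. So (i)
holds for $\tau'$, and Lemma~\ref{L:neighbour} gives (ii) for $\tau$.

If $\tau$ is visible, then $\tau\in\dB$, so $\tau\neq\tau_b$ and $v\in\tau$.
Consistency gives $b(\tau)=b(\tau')=b$. Since $v$ is a vertex of $\tau$ outside
$H_b$, it is the corresponding apex. This is (i) for $\tau$.
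\end{proof}

\begin{proposition}\label{P:new}
Let $S\in\Delta_+$ be new. Then there are an index $b$ and a vertex $v$ of
$\Gamma$ with $v_b=1$ such that:
\begin{enumerate}
\item $\tau_b\in S$ and $N_{\tau_b}=0$;
\item the face $F:=\bigcap(S\smallsetminus\{\tau_b\})$ contains $v$, and every
other point $a\in F$ has $a_b>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $w$ as in \eqref{E:tight}. Since $\bigcap S=\varnothing$, we have
$w\notin\Gamma$. Let $v$ and $b$ be given by Lemma~\ref{L:shelling}. Then
$v_b=1$, $\tau_b=\Gamma\cap H_b$ and $v\in F$. Using $\bigcap S=\varnothing$
again, we get $\tau_b\in S$, hence $w_b=0$, and $F\cap H_b=\varnothing$.

The vertices of $F$ are lattice points, so the minimum of $a_b$ on $F$ is $1$.
The face $F_1$ of $F$ where it is attained is compact, because
$\sum_{\tau\in S}\ell_\tau=1$ on $F_1$ and $\sum_{\tau\in S}u_\tau>0$. It
therefore suffices to show that every vertex $a$ of $F_1$ equals $v$.

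For $\varepsilon>0$, the point $a+\varepsilon(w-a)$ is a zero of $\ell_\tau$ for
all $\tau\in S\smallsetminus\{\tau_b\}$. Its $b$th coordinate is
$1-\varepsilon$, so it is not in $F$, and hence not in $\Gamma$. Taking
$\varepsilon$ small, we find a facet through $a$ that is visible from $w$. By
Lemma~\ref{L:shelling}(i), the only vertex of that facet outside $H_b$ is $v$.
Thus $a=v$.
\end{proof}

\subsection{A formula for the motivic zeta function}\label{S:A}

\begin{xpar}
For $S\in\Delta_+$, put
\begin{align*}
  I_S&:=\{i:\tau_i\in S\smallsetminus S^+\}, &
  U_S&:=\{y\in\Aff^n:y_i\neq0\text{ for all }i\notin I_S\},\\
  Q_S&:=\ZZ^n\cap\sum_{\tau\in S}(0,1]\,u_\tau, &
  P_S&:=Q_S+\sum_{\tau\in S^+}\NN u_\tau .
\end{align*}
The set $Q_S$ is finite. Since $S$ is simplicial, each lattice point in its
relative interior is, in a unique way, a point of $Q_S$ plus an $\NN$-linear
combination of the $u_\tau$, $\tau\in S$. By \ref{X:faces}(iv), it follows that
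\begin{equation}\label{E:partition}
  \ZZ^n_{>0}=\bigsqcup_{S\in\Delta_+}\ \bigsqcup_{u\in P_S}
  \Bigl(u+\sum_{i\in I_S}\NN e_i\Bigr).
\end{equation}
Define $\kappa_S\in\sM_\kk$ to be $[U_S\cap V(f_{\bigcap S})]$ if $S$ is old,
and $\LL^{-1}[U_S]$ if $S$ is new.
\end{xpar}

\begin{lemma}\label{L:initial}
Let $S\in\Delta_+$. There is a vertex $v$ of $\Gamma$, lying on every facet in
$S^+$, such that for all $u\in P_S$:
\begin{enumerate}
\item $\varphi(u)=v\cdot u$;
\item $df_u$ has no zero on $U_S\cap V(f_u)$, and this variety has class
$\kappa_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Case A: $S$ is old.} Then $F(u)=\bigcap S$, and any vertex $v$ of this
compact face satisfies (i). For $i\in I_S$ the face lies in $H_i$, so $f_u(y)$
does not involve $y_i$. Hence (ii) follows from non-degeneracy.

\emph{Case B: $S$ is new.} Take $b$, $v$ and $F$ from Proposition~\ref{P:new};
as $\tau_b\notin S^+$, the vertex $v$ lies on every facet in $S^+$. Write
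$u=\sum_{\tau\in S}\lambda_\tau u_\tau$, where all $\lambda_\tau>0$ and
$\lambda_{\tau_b}\le1$. For an exponent $a\neq v$ of $f$, consider the integer
\[
  (a-v)\cdot u=\sum_{\tau\in S\smallsetminus\{\tau_b\}}\lambda_\tau\ell_\tau(a)
  \;+\;\lambda_{\tau_b}(a_b-1).
\]
The first sum is non-negative. It is positive when $a_b\le1$, since then
$a\notin F$. So this integer is positive if $a_b\ge1$. If $a_b=0$, it exceeds
$-1$ and is therefore non-negative. This proves (i), and shows that
\[
  f_u(y)=c_v\,y^{v-e_b}\cdot y_b+h(y),
\]
where neither $y^{v-e_b}$ nor $h$ involves $y_b$. The monomial $y^{v-e_b}$ is a
unit on $U_S$, because $v\in F\subset H_i$ for $i\in I_S\smallsetminus\{b\}$. So
$\partial f_u/\partial y_b$ has no zero on $U_S$. Moreover $b\in I_S$, so
$U_S=U'\times\Aff^1$ with $y_b$ the coordinate on $\Aff^1$, and $U_S\cap V(f_u)$
is the graph of a function on $U'$. Its class is $[U']=\kappa_S$.
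\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Lemma~\ref{L:initial}(i),
\begin{equation}\label{E:linear}
  \varphi(u+u_\tau)=\varphi(u)+N_\tau
  \qquad\text{for $u\in P_S$ and $\tau\in S^+$.}
\end{equation}
Consider the cylinders $A(u,U_S)$, for $S\in\Delta_+$ and $u\in P_S$, and fix
$m$. On $A(u,U_S)$ we have $\ord_tf\ge\varphi(u)$. So by \eqref{E:linear}, only
finitely many of these cylinders meet $C_m:=\{x(0)=0,\ \ord_tf(x)=m\}$.

They partition $C_m$. Indeed, by \eqref{E:partition}, an arc through the origin
with no coordinate identically zero lies in exactly one of them. Their overlaps,
and the part of $C_m$ that they miss, are thus cylinders containing no such arc.
These cylinders are empty, since every truncated arc extends to an arc with no
coordinate identically zero.

Hence $\Zmot=\sum_S\sum_{u\in P_S}Z(A(u,U_S))$. Lemmas~\ref{L:hensel}
and~\ref{L:initial}(ii) evaluate each term, and by \eqref{E:linear} the sum over
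$P_S$ is geometric. We obtain
\begin{multline}\label{E:formula}
  \Zmot=\LL^{-n}\sum_{S\in\Delta_+}
  \left([U_S]-\kappa_S\frac{1-T}{1-\LL^{-1}T}\right)\\
  \times\frac{\sum_{u\in Q_S}\LL^{-|u|}T^{\varphi(u)}}
       {\prod_{\tau\in S^+}\bigl(1-\LL^{-|u_\tau|}T^{N_\tau}\bigr)} .
\end{multline}
Both sums are finite and every $S$ is a subset of $\cR$, so the theorem follows.
\end{proof}

\subsection{The desingularization above the origin}\label{S:B}

\begin{xpar}[The toric stack of $\Delta$]
Let $Y\subset\Aff^{\cR}$ be the open set of points $y$ with
$\{\tau:y_\tau=0\}\in\Delta$, and define $\psi\colon Y\to\Aff^n$ by
$x_i=\prod_{\tau\in\cR}y_\tau^{u_{\tau,i}}$. Since every $e_i$ is among the
$u_\tau$, this map restricts to a split surjection of tori
$\Gm^{\cR}\to\Gm^n$. Let $G$ be its kernel, and let
$\Pi\colon\sX:=[Y/G]\to\Aff^n$ be the induced morphism.

As for any simplicial fan, $\sX$ is a smooth Deligne--Mumford stack whose coarse
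space is the toric variety of $\Delta$, and the slices
$\{y_\tau=1\text{ for }\tau\notin S\}\cong\Aff^n$, for $S\in\Delta$ maximal,
form an \'etale cover of $\sX$ \cite[\S\S3--4]{BCS}. The coarse space is proper
and birational over $\Aff^n$, because $\Delta$ subdivides $\RR^n_{\ge0}$
\cite[\S3.4]{CLS}. On a slice, the Jacobian determinant of $\psi$ is a non-zero
constant times $\prod_{\tau\in S}y_\tau^{|u_\tau|-1}$. Thus
\begin{equation}\label{E:data}
  K_\Pi=\sum_{\tau\in\cR}(|u_\tau|-1)\,V(y_\tau)
  \qquad\text{and}\qquad
  \psi^*f=f'\cdot\prod_{\tau\in\cR}y_\tau^{N_\tau},
\end{equation}
where the proper transform
$f':=\sum_ac_a\prod_{\tau\in\cR}y_\tau^{\ell_\tau(a)}$ is divisible by no
$y_\tau$.
\end{xpar}

\begin{proof}[Proof of Theorem~\ref{T:B}]
Let $p$ be a geometric point of $Y$ with $\psi(p)=0$, and put
$S:=\{\tau:y_\tau(p)=0\}$. The condition $\psi(p)=0$ says that $S\in\Delta_+$.
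Near $p$, the function $\psi^*f$ is a unit times
$f'\prod_{\tau\in S^+}y_\tau^{N_\tau}$. For simple normal crossings, it is
therefore enough to show that if $f'(p)=0$, then
$\partial f'/\partial y_\tau(p)\neq0$ for some $\tau\notin S^+$.

\emph{Case A: $S$ is old.} Let $h$ be obtained from $f'$ by setting $y_\tau=0$
for all $\tau\in S$. It equals $\psi^*f_{\bigcap S}$ divided by a monomial.
Since $\psi$ is smooth on $\Gm^{\cR}$, non-degeneracy shows that $h$ and $dh$
have no common zero there. As $h$ does not involve the coordinates that vanish
at $p$, the point $p$ is not a common zero either. But $h(p)=f'(p)=0$. Hence
$\partial f'/\partial y_\tau(p)=\partial h/\partial y_\tau(p)\neq0$ for some
$\tau\notin S$.

\emph{Case B: $S$ is new.} Take $b$, $v$ and $F$ from Proposition~\ref{P:new},
so that $\tau_b\notin S^+$. An exponent $a$ contributes to
$\partial f'/\partial y_{\tau_b}(p)$ only if $a\in F$ and $a_b=1$, that is, only
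if $a=v$. Hence
\[
  \frac{\partial f'}{\partial y_{\tau_b}}(p)
  =c_v\prod_{\tau\in\cR\smallsetminus S}y_\tau(p)^{\ell_\tau(v)}\neq0 .
\]

In particular $V(f')$ is smooth along $\Pi^{-1}(0)$, so by \eqref{E:data} its
components meeting this fibre have numerical datum $(1,1)$. The components of
$\Pi^{-1}(V(f))$ outside $V(f')$ are the $V(y_\tau)$ with $\tau\in\cR$ and
$N_\tau>0$. Each meets the fibre, since $\tau$ lies in a maximal cone of
$\Delta$, and has datum $(N_\tau,|u_\tau|)$ by \eqref{E:data}.
\end{proof}

\section{Further remarks}

\subsection{On the hypotheses}

\begin{xpar}[Consistency]
Consistency of base directions is used once, at the end of the proof of
Lemma~\ref{L:shelling}. It cannot be omitted. For $f=x_1^2+x_2x_3$, the two
facets visible from $w=0$ are adjacent $B_1$-facets with different base
directions, and their common candidate pole $-\frac32$ is an actual pole
\cite[\S3.2]{Q}.
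\end{xpar}

\begin{xpar}[Without subdividing]
Proposition~\ref{P:new} and the two cases in the proof of Theorem~\ref{T:B} use
\eqref{E:tight}, but not the linear independence of the $u_\tau$. They remain
valid if $\Delta$ is replaced by the collection of all $S\subset\cR$ satisfying
\eqref{E:tight}. Then $[Y/G]$ is the multi-weighted blow-up of $\Aff^n$ along
$\Gamma^\dag$, and we recover the normal crossings statement for that Artin
stack in \cite[\S4.3]{Q}.
\end{xpar}

\subsection{On the monodromy conjecture in three variables}

\begin{xpar}
In \cite[\S1.1 and \S5.1]{Q}, the Bories--Veys theorem for $n=3$ is deduced from
Theorem~\ref{T:A}, a reassignment of base directions, and the eigenvalue results
of \cite{LVP}. That deduction uses only the statement of Theorem~\ref{T:A}, so
it applies unchanged. With the proof in \S\ref{S:A}, it no longer depends on
stacks or on motivic integration over singular varieties.
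\end{xpar}

\begin{thebibliography}{LMVV}

\bibitem[BCS]{BCS} L.~Borisov, L.~Chen and G.~Smith, \emph{The orbifold Chow
ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005),
193--215.

\bibitem[BM]{BM} H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of
cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[BN]{BN} E.~Bultot and J.~Nicaise, \emph{Computing motivic zeta
functions on log smooth models}, Math. Z. \textbf{295} (2020), 427--462.

\bibitem[BV]{BV} B.~Bories and W.~Veys, \emph{Igusa's $p$-adic local zeta
function and the monodromy conjecture for non-degenerate surface singularities},
Mem. Amer. Math. Soc. \textbf{242} (2016), no.~1145.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties},
Grad. Stud. Math. \textbf{124}, Amer. Math. Soc., 2011.

\bibitem[DH]{DH} J.~Denef and K.~Hoornaert, \emph{Newton polyhedra and Igusa's
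local zeta function}, J. Number Theory \textbf{89} (2001), 31--64.

\bibitem[DL]{DL} J.~Denef and F.~Loeser, \emph{Geometry on arc spaces of
algebraic varieties}, European Congress of Mathematics (Barcelona, 2000),
Vol.~I, Birkh\"auser, 2001, 327--348.

\bibitem[ELT]{ELT} A.~Esterov, A.~Lemahieu and K.~Takeuchi, \emph{On the
monodromy conjecture for non-degenerate hypersurfaces}, J. Eur. Math. Soc.
\textbf{24} (2022), 3873--3949.

\bibitem[G]{G} G.~Guibert, \emph{Espaces d'arcs et invariants d'Alexander},
Comment. Math. Helv. \textbf{77} (2002), 783--820.

\bibitem[LMVV]{LMVV} E.~Le\'on-Cardenal, J.~Mart\'in-Morales, W.~Veys and
J.~Viu-Sos, \emph{Motivic zeta functions on $\QQ$-Gorenstein varieties}, Adv.
Math. \textbf{370} (2020), 107192.

\bibitem[LPS]{LPS} M.~Larson, S.~Payne and A.~Stapledon, \emph{The local motivic
monodromy conjecture for simplicial nondegenerate singularities},
arXiv:2209.03553.

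\bibitem[LVP]{LVP} A.~Lemahieu and L.~Van Proeyen, \emph{Monodromy conjecture
for nondegenerate surface singularities}, Trans. Amer. Math. Soc. \textbf{363}
(2011), 4801--4829.

\bibitem[Q]{Q} M.~H.~Quek, \emph{Around the motivic monodromy conjecture for
non-degenerate hypersurfaces}, arXiv:2208.02566.

\end{thebibliography}

\end{document}
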